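\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\piet}{\pi_1^{\et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{div}

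\begin{document}

\title[Fundamental groups of KLT threefold singularities]{On the finiteness and tameness of the fundamental group of KLT threefold singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas and St\"abler showed that, over an algebraically closed field of characteristic $p>5$, every big open of a KLT threefold singularity has a finite \'etale fundamental group of order prime to $p$. We give a short proof of this theorem. It also bounds the order of the group in terms of a PLT blowup.
\end{abstract}

\maketitle

\section{Introduction}

We fix our notation first.

\begin{setup}\label{setup}
Let $k$ be an algebraically closed field of characteristic $p>5$, and let $x$ be a closed point of a three-dimensional Kawamata log terminal (KLT) pair $(X,\Delta)$ over $k$. We write $(R,\fram)$ for the strict henselization of $\sO_{X,x}$ and $K$ for its fraction field. Put $S\coloneqq\Spec R$, and let $S^\circ=S\smallsetminus Z$ be any big open of $S$, so that $Z$ is closed of codimension at least $2$.
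\end{setup}

The local \'etale fundamental group of a complex KLT singularity is finite by a theorem of C.~Xu \cite{Xu14}. For a strongly $F$-regular singularity, it is finite of order prime to $p$ \cite{CRST18}. The singularities of Setup~\ref{setup} need not be strongly $F$-regular. For these, C.~Xu and L.~Zhang obtained finiteness for towers of covers that are \'etale away from $x$ and tame along all divisors over $x$ \cite[Theorem 3.4]{XZ19}. Both restrictions were removed by J.~Carvajal-Rojas and A.~St\"abler, whose main theorem we reprove here.

\begin{theoremA}[{\cite[Theorem A]{CRS20}; Theorem~\ref{thm.Main} below}]
In Setup~\ref{setup}, the group $\piet(S^\circ)$ is finite of order prime to $p$. Equivalently, it is finite and equal to its maximal prime-to-$p$ quotient $\piet(S^\circ)^{(p)}$.
\end{theoremA}

The finiteness proof in \cite{CRS20} passes from local to global on a PLT blowup. It uses the tame fundamental groups of purely $F$-regular pairs and the singular Abhyankar lemma of \cite{CRS23}, the stratification of \cite{BCGST19}, the fundamental groups of big opens of log del Pezzo surfaces, and a finiteness theorem for local class groups due to Boutot and Koll\'ar. We need none of these. They are replaced by an inequality on ruled surfaces and the computation of one norm.

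\begin{remark}\label{rem.Inputs}
Beyond standard material, we quote three results, none of which concerns covers.
\begin{enumerate}[label=(\arabic*)]
\item PLT blowups exist \cite{GNT19}. This is the only one used for the finiteness of $\piet(S^\circ)^{(p)}$.
\item KLT surface singularities are strongly $F$-regular \cite{Har98,ST20}.
\item KLT threefolds are Cohen--Macaulay \cite{HW19,ABL22}.
\end{enumerate}
The first two also underlie \cite{CRS20}. The third is a deep theorem, which we invoke once. Remark~\ref{rem.Rationality} discusses its role in \cite{CRS20} and why we keep it.
\end{remark}

\subsection{Outline of the paper}
In Section~\ref{sec.Tameness}, we show that $S^\circ$ has no connected $\bZ/p\bZ$-torsor. The idea that depth obstructs such torsors is old; see \cite{Fog81}. We combine it with the usual action of Frobenius splittings on local cohomology, as in \cite[\S2.2]{CRS20}, but we work on $S$ itself rather than on a blowup.

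In Section~\ref{sec.Degree}, we bound the degree of a Galois cover of order prime to $p$. This degree is $ef$, where $e$ is the ramification index and $f$ the inertial degree along a Koll\'ar component $E$. The plan of bounding $f$ by a volume and $e$ by an intersection number comes from \cite{Xu14,XZ19}. Xu and Zhang apply Alexeev's boundedness theorem \cite{Ale94} to make a tower of Koll\'ar components stabilize, and then study the remaining cyclic covers on a hypersurface section. We treat one cover at a time. An elementary estimate takes the place of the boundedness theorem. Then the norm of a suitable uniformizer shows that $fE$ is divisible by $e$ in the class group of the blowup we started with; this is a version of Schur's transfer argument in group theory. Only \'etaleness in codimension one is used, so $Z$ plays no role.

Section~\ref{sec.Main} puts the two parts together.

\begin{convention}
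Boundaries are effective $\bQ$-divisors; a real KLT boundary can be perturbed to a rational one. A \emph{cover} is a finite surjective separable morphism of normal integral schemes. It is \emph{quasi-\'etale} if it is \'etale in codimension one. \'Etale neighborhoods of $x$ are connected and have a single point over $x$, which we again call $x$.
\end{convention}

\section{PLT blowups and tameness}\label{sec.Tameness}

\subsection{PLT blowups and covers}
We record only the properties of PLT blowups that we use.

\begin{definition}\label{def.PLT}
A \emph{PLT blowup} at $x$ is a projective birational morphism $\pi\colon T\to X$ from a normal variety, together with a boundary $B$ on $T$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\pi$ is an isomorphism over $X\smallsetminus\{x\}$, and the \emph{Koll\'ar component} $E\coloneqq\pi^{-1}(x)_{\mathrm{red}}$ is a $\bQ$-Cartier prime divisor;
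\item $(T,E+B)$ is purely log terminal (PLT) and $\lfloor B\rfloor=0$;
\item $H\coloneqq-(K_T+E+B)$ is $\pi$-ample.
\end{enumerate}
We fix an integer $m\geq1$ such that $mE$ and $mH$ are Cartier, and we set
\[
v\coloneqq (H|_E)^2>0,\qquad w\coloneqq-(H|_E\cdot E|_E).
\]
\end{definition}

\begin{theorem}[{\cite[Proposition 2.15]{GNT19}}]\label{thm.PLT}
In Setup~\ref{setup}, a PLT blowup at $x$ exists after replacing $X$ by an open neighborhood of $x$.
\end{theorem}

The pullback of a PLT blowup to an \'etale neighborhood of $x$ is a PLT blowup with the same $E$, $m$, $v$, and $w$. The next lemma therefore lets us work with varieties.

\begin{lemma}\label{lem.Spread}
Let $G$ be a finite quotient of $\piet(S^\circ)$. After replacing $X$ by an \'etale neighborhood of $x$, there is a quasi-\'etale Galois cover $X'\to X$ with group $G$ that has a single point $x'$ over $x$, and such that $S'\coloneqq X'\times_XS$ is integral and \'etale over $S^\circ$.
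\end{lemma}

\begin{proof}
Write $G=\Gal(L/K)$, where the normalization $S'$ of $S$ in $L$ is \'etale over $S^\circ$. The field $K$ is the union of the function fields of the \'etale neighborhoods of $x$. So we may assume that $L=K\otimes_{k(X)}K'$ for a Galois extension $K'/k(X)$ with group $G$. Let $X'$ be the normalization of $X$ in $K'$. Normalization commutes with \'etale base change, hence $X'\times_XS=S'$. Being connected and finite over the henselian scheme $S$, the scheme $S'$ is local, so there is one point over $x$. No divisorial component of the branch locus passes through $x$, and we remove those that do not.
\end{proof}

\begin{lemma}[{cf.\ \cite[2.42]{Kol13}}]\label{lem.Discrepancy}
Let $g\colon Y'\to Y$ be a cover of varieties, and let $(Y,\Theta)$ and $(Y',\Theta')$ be log pairs with $K_{Y'}+\Theta'=g^*(K_Y+\Theta)$. If $(Y,\Theta)$ is KLT (resp.\ PLT), then so is $(Y',\Theta')$.
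\end{lemma}

\begin{proof}
A divisor $P'$ over $Y'$ lies over a divisor $P$ over $Y$, which is exceptional if $P'$ is. Let $r$ be the ramification index and $\delta$ the exponent of the different, so that $\delta\geq r-1$. The discrepancies satisfy $a(P')=r\,a(P)+\delta$. Thus $a(P')+1\geq r\,(a(P)+1)$.
\end{proof}

\subsection{Tameness}
Recall that an $F$-finite domain $A$ is \emph{strongly $F$-regular} if, for each $0\neq c\in A$, there is $n\geq1$ such that the $A$-linear map $A\to F^n_*A$, $a\mapsto ca^{p^n}$, splits. We use the following known facts.

\begin{theorem}\label{thm.Known}
In Setup~\ref{setup}:
\begin{enumerate}[label=(\alph*)]
\item $X$ is Cohen--Macaulay \textup{(\cite[Theorem 1.1]{HW19} and \cite[Corollary 1.3]{ABL22})};
\item $X$ is strongly $F$-regular at its non-closed points \textup{(\cite[Theorem 1.2]{ST20}, extending \cite{Har98})}.
\end{enumerate}
\end{theorem}

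In (b), the cited theorem is applied with zero boundary, which is allowed because two-dimensional KLT singularities are $\bQ$-factorial. Since $R$ is ind-\'etale over $\sO_{X,x}$, both statements hold for $S$ as well.

\begin{theorem}\label{thm.Tameness}
In Setup~\ref{setup}, we have $H^1(S^\circ_{\et},\bZ/p\bZ)=0$.
\end{theorem}

\begin{proof}
We may assume $Z\neq\emptyset$. As $R$ is normal, $H^0_Z(R)=H^1_Z(R)=0$ and $H^0(S^\circ,\sO_{S^\circ})=R$. As $R$ is strictly henselian, $F-\mathrm{id}$ is surjective on $R$. The Artin--Schreier sequence thus identifies $H^1(S^\circ_{\et},\bZ/p\bZ)$ with the group of classes
\[
\xi\in H^1(S^\circ,\sO_{S^\circ})=H^2_Z(R)\quad\text{such that}\quad F(\xi)=\xi .
\]
Take such a class, and choose $0\neq c\in R$ with $c\xi=0$. Let $\p\neq\fram$ be a prime of $R$. By Theorem~\ref{thm.Known}(b), the map $cF^n$ is split injective on $R_\p$ for some $n$, and so it is injective on $H^2_Z(R)_\p$. Since $cF^n(\xi)=c\xi=0$, the class $\xi$ vanishes at $\p$. Hence
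\[
\xi\in H^0_\fram\bigl(H^2_Z(R)\bigr)=H^2_\fram(R).
\]
The equality follows from the spectral sequence $H^i_\fram(H^j_Z(R))\Rightarrow H^{i+j}_\fram(R)$, whose terms vanish for $j\leq1$. Finally, $H^2_\fram(R)=0$ by Theorem~\ref{thm.Known}(a).
\end{proof}

\begin{remark}\label{rem.Rationality}
There are two arguments for this vanishing in \cite[\S2.2]{CRS20}. The second assumes that $S$ is rational, so in general it depends on \cite{ABL22} just as ours does. The first is meant to avoid that assumption. It identifies the Frobenius-fixed part of $R^1\pi_*(j_*\sO_{S^\circ})$ with $R^1\pi_*(\bZ/p\bZ)$, where $j$ is the inclusion of $S^\circ$ into the PLT blowup of $S$. This step is not formal: $F-\mathrm{id}$ is not surjective on the \'etale sheaf $j_*\sO_{S^\circ}$, as a function with a simple pole along $E$ shows. In fact, the analogous identification fails for the minimal resolution of the surface singularity $E_8^1$ in characteristic $5$. There the first group is $\bZ/5\bZ$ by \cite{Art77}, while the second is zero. For this reason we do not try to avoid \cite{ABL22}.
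\end{remark}

\section{On the degree of tame covers via intersection numbers}\label{sec.Degree}

This section concerns a single cover, in the following situation.

\begin{setup}\label{setup.Cover}
Let $\pi\colon T\to X$ be a PLT blowup at $x$, with the notation of Definition~\ref{def.PLT}. Let $X'\to X$ be a quasi-\'etale Galois cover with a single point $x'$ over $x$, and assume that its group $G$ has order prime to $p$. Let $g\colon T'\to T$ be the normalization of $T$ in $k(X')$. Put $E'\coloneqq g^{-1}(E)_{\mathrm{red}}$ and $B'\coloneqq g^*B$.
\end{setup}

\begin{theorem}\label{thm.Degree}
In Setup~\ref{setup.Cover}, the following hold.
\begin{enumerate}[label=(\Alph*)]
\item $E'$ is irreducible. Hence $|G|=ef$, where $e$ is the ramification index of $g$ along $E'$ and $f\coloneqq[k(E'):k(E)]$.
\item $f\leq(2m+8)/v$.
\item $m^2w$ is a positive integer, and $e$ divides $m^2wf$.
\end{enumerate}
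\end{theorem}

We prepare the proof with one lemma for (B) and one for (C).

\subsection{Volumes of log del Pezzo surfaces}
The reduction to minimal surfaces below is standard. It appears in \cite{AM04} and in \cite{Jia13}, where the optimal bound is found. A crude bound is enough for us, and its proof works in every characteristic.

\begin{lemma}\label{lem.Volume}
Let $(V,\Gamma)$ be a projective KLT surface pair over $k$ such that $A\coloneqq-(K_V+\Gamma)$ is nef and big and $mA$ is Cartier. Then $A^2\leq2m+8$.
\end{lemma}

\begin{proof}
Pulling $K_V+\Gamma$ back to the minimal resolution, we may assume that $V$ is smooth, $A$ is nef and big, and $\Gamma$ has coefficients in $[0,1-1/m]$. From now on we use only these three conditions. They are preserved by pushing forward along the contraction of a $(-1)$-curve, and $A^2$ does not decrease when we do so. As $-K_V=A+\Gamma$ is big, we may therefore assume that $V$ is $\bP^2$ or a $\bP^1$-bundle over a curve.

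If $\Gamma$ is nef, then $A^2\leq(A+\Gamma)^2=K_V^2\leq9$. Otherwise $V$ is a $\bP^1$-bundle, so $K_V^2\leq8$, and it contains an integral curve $C$ with $C^2=-n<0$. This is the only negative curve on $V$, because $C$ and a fiber span the cone of curves. Write $\Gamma=bC+N$, where $N$ is effective and does not contain $C$. Then $N$ is nef, and so is $M\coloneqq A+N=-(K_V+bC)$. By adjunction,
\[
0\leq M\cdot C=-(K_V+C)\cdot C-(1-b)n\leq2-n/m .
\]
Thus $n\leq2m$, and $K_V\cdot C=bn-M\cdot C\leq2m$. We conclude that
\[
A^2\leq M^2\leq M\cdot(M+bC)=K_V^2+b\,K_V\cdot C\leq8+2m.\qedhere
\]
\end{proof}

\subsection{A degree map on the class group}

\begin{lemma}\label{lem.Lambda}
For a PLT blowup $T\to X$, there is a homomorphism $\lambda\colon\Cl(T)\to\bZ$ with $\lambda(E)=-m^2w<0$.
\end{lemma}

\begin{proof}
Intersecting with the effective Cartier divisor $mE$ gives a homomorphism from $\Cl(T)$ to the Chow group of $1$-cycles on $E$ \cite[Proposition 2.6]{Ful98}. Since $E$ is projective and $mH$ is Cartier, we can define
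\[
\lambda(D)\coloneqq\deg\bigl(mH\cdot(mE\cdot D)\bigr)\in\bZ .
\]
Then $\lambda(E)=-m^2w$. To find its sign, pull back to $T$ a nonzero element of the maximal ideal of $\sO_{X,x}$. Its divisor is $aE+D$, where $a>0$, and $D$ is effective near $E$ and does not contain $E$. Since $\pi$ is proper, $D$ meets $E$. Hence $mE\cdot D$ is a nonzero effective $1$-cycle. As $H|_E$ is ample, $a\lambda(E)=-\lambda(D)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.Degree}}
The only $\pi$-exceptional prime divisor is $E$, so $g$ is \'etale over the generic point of every other prime divisor of $T$. Along each component of $E'$, the ramification index and the degree of the residue field extension divide $|G|$, so the ramification is tame. The Hurwitz formula therefore reads
\[
K_{T'}+E'+B'=g^*(K_T+E+B)=-g^*H .
\]
By Lemma~\ref{lem.Discrepancy}, the pair $(T',E'+B')$ is PLT.

\begin{proof}[Proof of (A)]
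The divisor $E'$ is the fiber over $x'$ of the proper birational morphism $T'\to X'$. It is connected by Zariski's main theorem, so it suffices to show that its components are disjoint. We argue as in the last lemma of Koll\'ar's appendix to \cite{CRS20}.

The reduced boundary of a PLT pair is regular in codimension one \cite[Theorem 2.31]{Kol13}. So distinct components of $E'$ meet in finite sets. If two of them met at a point $y$, the punctured spectrum of $\widehat{\sO}_{T',y}/(h)$ would be disconnected, where $h$ is a local equation of $g^*(mE)$. But $\widehat{\sO}_{T',y}$ is a complete local domain of dimension $3$, as $T'$ is normal. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, the quotient of such a ring by one non-unit has connected punctured spectrum.
\end{proof}

\begin{proof}[Proof of (B)]
Let $V$ be the normalization of $E'$. By adjunction \cite[Definition 4.2, Proposition 4.5, and Lemma 4.8]{Kol13}, the different $\Gamma\coloneqq\operatorname{Diff}_V(B')$ is effective, the pair $(V,\Gamma)$ is KLT, and
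\[
-m(K_V+\Gamma)\sim g^*(mH)|_V .
\]
The right side is an ample Cartier divisor, and $V\to E$ is finite of degree $f$. Lemma~\ref{lem.Volume} gives $fv=(K_V+\Gamma)^2\leq2m+8$.
\end{proof}

\begin{proof}[Proof of (C)]
By (A), the group $G$ acts on the discrete valuation ring $\sO_{T',E'}$. The inertia group $I\subset G$, that is, the kernel of the action on $k(E')$, has order $e$. Let $t$ be a uniformizer. The residues of the units $\sigma(t)/t$ define a character $\chi\colon I\to k(E')^\times$. Its values are roots of unity, so they lie in $k$. Replace $t$ by
\[
\frac1e\sum_{\sigma\in I}\chi(\sigma)^{-1}\sigma(t),
\]
which is congruent to $t$ modulo $t^2$. We then have $\sigma(t)=\chi(\sigma)t$ for all $\sigma\in I$.

Let $\gamma_1,\dots,\gamma_f$ represent the cosets in $G/I$. The norm of $t$ is
\[
u\coloneqq\prod_{\gamma\in G}\gamma(t)=c\cdot\bigl(\gamma_1(t)\cdots\gamma_f(t)\bigr)^e\in k(T),\qquad c\in k^\times .
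\]
The first expression shows that $u$ has order $ef$ along $E'$, and hence order $f$ along $E$. The second shows that its order along any other prime divisor of $T$ is a multiple of $e$, since $g$ is unramified there. Thus
\[
\Div_T(u)=fE+eD
\]
for some integral Weil divisor $D$ on $T$. Applying the homomorphism $\lambda$ of Lemma~\ref{lem.Lambda}, we obtain $m^2wf=e\,\lambda(D)$. By the same lemma, $m^2w$ is a positive integer.
\end{proof}

\section{Finiteness and tameness of the fundamental group}\label{sec.Main}

We can now prove Theorem~A, with a bound on the order.

\begin{theorem}\label{thm.Main}
In Setup~\ref{setup}, the group $\piet(S^\circ)$ is finite of order prime to $p$. If $m$, $v$, $w$ are the numbers attached to any PLT blowup at $x$, then
\[
\bigl|\piet(S^\circ)\bigr|\leq m^2w\left(\frac{2m+8}{v}\right)^2 .
\]
\end{theorem}

\begin{proof}
Fix a PLT blowup, which exists by Theorem~\ref{thm.PLT}. Let $G$ be a finite quotient of $\piet(S^\circ)$, and take $X'\to X$ and $S'$ as in Lemma~\ref{lem.Spread}. Passing to an \'etale neighborhood does not change $m$, $v$, or $w$.

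Suppose that $p$ divides $|G|$, and let $P\subset G$ be a subgroup of order $p$. The cover $X'/P\to X$ is quasi-\'etale. By Lemma~\ref{lem.Discrepancy}, the threefold $X'/P$ with the pullback of $\Delta$ is KLT. Its strict localization at the image of $x'$ is $S'/P$, and the preimage of $S^\circ$ is a big open of $S'/P$. Over this open, $S'\to S'/P$ is a connected $\bZ/p\bZ$-torsor. This contradicts Theorem~\ref{thm.Tameness} for $X'/P$.

Hence $|G|$ is prime to $p$, and Theorem~\ref{thm.Degree} yields
\[
|G|=ef\leq m^2wf^2\leq m^2w\left(\frac{2m+8}{v}\right)^2 .
\]
So the finite quotients of the profinite group $\piet(S^\circ)$ have bounded order. It follows that $\piet(S^\circ)$ is itself one of them.
\end{proof}

\begin{remark}
Section~\ref{sec.Degree} makes no use of the hypothesis $p>5$. The same bound therefore holds for $\piet(S^\circ)^{(p)}$ in any positive characteristic, whenever a PLT blowup at $x$ exists.
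\end{remark}

\end{document}
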